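\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\m}{\mathfrak m}

\title[Automorphisms of free metabelian Lie algebras]{A short proof that automorphisms of free metabelian Lie algebras are almost tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Umirbaev proved that, over any field, the Chein automorphisms generate the automorphism group of the free metabelian Lie algebra of rank $n\geq 4$. We give a short proof that relies only on the Magnus--Shmel'kin embedding and Suslin's theorem on elementary matrices. We also reprove his result that the linear automorphisms, one quadratic automorphism and one cubic automorphism suffice when $n\geq 5$, or when $n=4$ and the characteristic is not $3$.
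\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M_n$ be the free metabelian Lie algebra on $x_1,\ldots,x_n$ over a field $K$. An automorphism of $M_n$ that moves at most one generator is a {\em Chein automorphism}, and a product of these is {\em almost tame}. Two basic examples are
\[
\epsilon=(x_1+[x_2,x_3],x_2,\ldots,x_n),\qquad
\tau=(x_1+[[x_2,x_3],x_1],x_2,\ldots,x_n).
\]

Bachmuth and Mochizuki \cite{BM85} and Roman'kov \cite{Rom85} showed that free metabelian groups of rank at least $4$ have only tame automorphisms. Umirbaev \cite{AutoII} found the counterpart for Lie algebras: all automorphisms of $M_n$ are almost tame when $n\geq 4$. He deduced that $\epsilon$, $\tau$ and the linear automorphisms generate $\mathrm{Aut}(M_n)$, except possibly when $n=4$ and $\mathrm{char}\,K=3$. Later he showed that $\tau$ is wild \cite{Wild}, so the word ``almost'' cannot be dropped.

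The proof in \cite{AutoII} follows \cite{BM85}: it passes to Jacobian matrices and eliminates the variables one at a time. It needs two families of automorphisms that were shown to be almost tame in \cite[Lemma 5 and Theorem 3]{AutoI}, together with Suslin's generators of relative elementary groups. It also needs the exceptional automorphism
\begin{equation}\label{exc}
(x_1+[[x_1,x_2],x_1],\,x_2+[[x_1,x_2],x_2],\,x_3,\ldots,x_n).
\end{equation}
This automorphism is handled by a long explicit approximation, and the inductive lemma is applied in a restricted form before it and in full form after it.

We keep the Jacobian matrices, the special matrices and the elimination of variables from \cite{BM85,AutoII}, and replace the rest by three short arguments.
\begin{itemize}
\item The special matrices are obtained all at once by computing a normalizer. No generating set of a congruence subgroup is needed.
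\item One identity shows that all exponential automorphisms are almost tame, in every degree. This covers (\ref{exc}) without approximation.
\item The linear part of the Jacobian matrix is removed at the start. After that, a variable is eliminated by three factors, with no case distinction and no denominators.
\end{itemize}
No result of \cite{AutoI,AutoII} is assumed. The only deep input, which is also used in \cite{AutoII}, is Suslin's theorem.

Some ideas in these arguments have earlier sources. The conjugation by a Chein automorphism in Lemma \ref{normal} appears in the proof of \cite[Lemma 6]{AutoI}. The use of a third index in that lemma is in the spirit of the calculus of elementary commutators of Vavilov and Zhang \cite{VZ}. Lemma \ref{linear} is the lowest-degree step of an approximation in the sense of Bryant and Drensky \cite{BD}. The three cases in the proof of Theorem \ref{gen} are adapted from the proof of \cite[Theorem 1]{AutoI} and are included for completeness.

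Sections 2 and 3 translate the problem into matrices. Special matrices are treated in Section 4 and exponential automorphisms in Section 5. Section 6 contains the elimination step, and Section 7 the two theorems.

\section{Preliminaries}

Throughout, $n\geq 4$. Put $U=K[y_1,\ldots,y_n]$, let $\m$ be the ideal of $U$ generated by the variables, and let $Y$ be the row $(y_1,\ldots,y_n)$. Elements of $U^n$ are columns, $e_1,\ldots,e_n$ is the standard basis, and $e_i^t$ is the transpose of $e_i$. Set
\[
Z=\{v\in U^n : Yv=0\},\qquad k_{ij}=y_je_i-y_ie_j .
\]
Since the variables form a regular sequence, the Koszul relations $k_{ij}$ generate the $U$-module $Z$. For the same reason, a column $v\in Z$ with $v_s=0$ is a combination of the $k_{ij}$ with $i,j\neq s$.

Let $V\subset U$ be the space of linear forms. The space $V\oplus U^n$ is a Lie algebra under
\[
[a+u,b+v]=bu-av\qquad (a,b\in V,\ u,v\in U^n).
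\]
By Shmel'kin's version of the Magnus embedding \cite{Shmelkin}, the elements $x_i=y_i+e_i$ freely generate a free metabelian Lie algebra, which we take as $M_n$. We have $[x_i,x_j]=k_{ij}$, and $[v,x_i]=y_iv$ for $v\in U^n$. Hence $[M_n,M_n]=Z$.

Let $\phi$ be an endomorphism of $M_n$, and write $\phi(x_j)=a_j+u_j$ with $a_j\in V$ and $u_j\in U^n$. The {\em Jacobian matrix} $J(\phi)$ has columns $u_1,\ldots,u_n$. The substitution $y_j\mapsto a_j$ is denoted by a superscript $\phi$. The map $a+u\mapsto a^\phi+J(\phi)u^\phi$ is an endomorphism of $V\oplus U^n$ that agrees with $\phi$ on the generators, so it extends $\phi$. This gives the chain rule
\begin{equation}\label{chain}
J(\phi\psi)=J(\phi)J(\psi)^\phi .
\end{equation}

For $i\neq j$ we write $E_{ij}(a)=I+ae_ie_j^t$. The group generated by the $m\times m$ matrices of this form over a ring $R$ is $E_m(R)$. Group commutators are $[g,h]=ghg^{-1}h^{-1}$. We use the following result.

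\medskip
\noindent{\bf Suslin's theorem} \cite{Suslin}. {\em If $R$ is a polynomial ring in finitely many variables over a field and $m\geq 3$, then $SL_m(R)=E_m(R)$.}

\section{Matrix notation}

Let
\[
G=\{A\in GL_n(U): YA=Y\}.
\]
Comparing linear terms in $YA=Y$ shows that $A\equiv I \pmod{\m}$. As $\det A$ is a constant, it equals $1$.

The endomorphisms $x_j\mapsto x_j+v_j$ with $v_j\in Z$ correspond bijectively, under $J$, to the matrices $A$ with $YA=Y$. By (\ref{chain}), this bijection is multiplicative. We may therefore identify $G$ with the group of automorphisms of $M_n$ that are trivial modulo $[M_n,M_n]$. Every automorphism of $M_n$ is the product of a linear automorphism and an element of $G$.

For $v\in Z$ and a row $w$ over $U$ with $wv=0$, put
\[
t(v,w)=I+vw\in G .
\]
Whenever the right-hand sides are defined, we have
\begin{equation}\label{add}
t(v+v',w)=t(v,w)\,t(v',w),\qquad t(v,w+w')=t(v,w)\,t(v,w').
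\end{equation}
Also $t(v,aw)=t(av,w)$ for $a\in U$. If $v_i=0$, then $t(v,e_i^t)$ is the Chein automorphism $x_i\mapsto x_i+v$. The matrix $t(v,Y)$ is the exponential automorphism $x_j\mapsto x_j+[v,x_j]$.

Call a row {\em constant} if its entries lie in $K$. For a constant row $w$ and a linear automorphism $\alpha$, the chain rule gives the following equality of automorphisms:
\begin{equation}\label{conj}
\alpha\, t(v,w)\,\alpha^{-1}=t\big(\alpha(v),\,wJ(\alpha)^{-1}\big).
\end{equation}

Define $S$ to be the subgroup of $G$ generated by all $t(v,w)$ with $w$ constant. By (\ref{conj}), each generator is conjugate under a linear automorphism to a Chein automorphism $t(v',e_1^t)$. Linear automorphisms are almost tame by Gaussian elimination. Thus all elements of $S$ are almost tame, and our goal is the equality $S=G$.

\section{Special matrices}

We begin with a statement about subgroups of special linear groups. It is the only step in the proof of $S=G$ that needs $n\geq 4$ rather than $n\geq 3$.

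\begin{lemma}\label{normal}
Let $m\geq 3$ and $R=K[y_1,\ldots,y_m]$. Suppose that a subgroup $N$ of $SL_m(R[z])$ contains

$(a)$ the matrices $I+zuw$, where $u\in R[z]^m$, $w$ is a constant row, and $wu=0$;

$(b)$ the matrices $E_{ij}(ay_l)E_{lj}(-ay_i)$, where $i,j,l$ are distinct and $a\in R[z]$.

Then $N$ contains every matrix of $SL_m(R[z])$ that is congruent to $I$ modulo $z$.
\end{lemma}

\begin{proof}
Let $E$ be the group generated by all $E_{ij}(za)$ with $a\in R[z]$, and let $F$ be the group generated by the matrices in $(a)$. Then $E\subseteq F\subseteq N$. The group $SL_m(K)$ normalizes $F$. (In this proof, conjugation is ordinary matrix conjugation and does not change the variables.)

For $p\neq q$, let $N_{pq}$ consist of those $g\in N$ with $g\equiv I\pmod z$ that agree with $I$ outside the $2\times 2$ block on the indices $p,q$. Let $L$ be the group generated by all the $N_{pq}$. Then $E\subseteq L\subseteq N$. We show that $E_m(R)$ normalizes $L$.

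{\em Step 1. If $g\in N_{pq}$, $h=E_{ij}(b)$ and $\{i,j\}\neq\{p,q\}$, then $hgh^{-1}\in Eg$.}

If $j\notin\{p,q\}$, then $e_j^tg=e_j^t$ and $[h,g]=I+b(I-g)e_ie_j^t$. If $i\notin\{p,q\}$, then $ge_i=e_i$ and $[h,g]=I+be_ie_j^t(I-g^{-1})$. In either case $[h,g]-I$ is divisible by $z$, has zero diagonal, and is concentrated in one column or one row. Hence $[h,g]\in E$.

{\em Step 2. Let $i,j,l$ be distinct and let $h=E_{ij}(b)$, where $b\in y_lR[z]$ or $b\in K$. Then $hN_{ij}h^{-1}\subseteq N_{ij}$.}

Take $g\in N_{ij}$. The matrix $hgh^{-1}$ has the required block form and is congruent to $I$ modulo $z$. So we only have to show that it lies in $N$.

If $b=ay_l$, then $h=h_1h_2$, where $h_1\in N$ is the matrix in $(b)$ and $h_2=E_{lj}(ay_i)$. Step 1 gives $h_2gh_2^{-1}\in N$, and so $hgh^{-1}\in N$.

If $b\in K$, then $E_{il}(b)$ and $E_{lj}(1)$ normalize $F$. By Step 1, conjugation by either of them maps the coset $Fg$ onto itself. The same is then true of their commutator, which is $h$. Thus $hgh^{-1}\in Fg\subseteq N$.

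{\em Step 3.} By Steps 1 and 2, the matrices $h$ of Step 2 and their inverses conjugate $L$ into itself. So the normalizer of $L$ contains $SL_m(K)$ and all $E_{ij}(ay_l)$ with $i,j,l$ distinct. Conjugation by signed permutation matrices of determinant $1$ moves the entry $ay_l$, up to sign, to any off-diagonal position. Since $m\geq 3$, the normalizer therefore contains $E_{pq}(ay_l)$ for all $p\neq q$ and all $l$. Hence it contains $E_m(R)$.

It follows that $L\cdot E_m(R)$ is a group. It contains all elementary matrices over $R[z]$, because $E\subseteq L$. By Suslin's theorem it equals $SL_m(R[z])$. Write a matrix congruent to $I$ modulo $z$ as $gh$, with $g\in L$ and $h\in E_m(R)$. Setting $z=0$ gives $h=I$, so the matrix lies in $L\subseteq N$.
\end{proof}

Fix an index $s$. For an $n\times n$ matrix $A$, let $A'$ be the result of deleting row $s$ and column $s$. On the matrices with $Ae_s=e_s$, the map $A\mapsto A'$ preserves products and determinants. It is injective on those that lie in $G$, since the equation $YA=Y$ determines row $s$ from the other rows. We call $A\in G$ {\em $s$-special} if $Ae_s=e_s$ and $A'\equiv I\pmod{y_s}$.

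\begin{proposition}\label{special}
All $s$-special matrices lie in $S$.
\end{proposition}

\begin{proof}
Renumber the variables so that $s=n$, and put $m=n-1$ and $z=y_n$. Consider the group $N=\{A' : A\in S,\ Ae_n=e_n\}$. For $u,w$ as in Lemma \ref{normal}$(a)$, and for distinct $i,j,l\leq m$, we have
\[
t\Big(\sum_{r\leq m}u_rk_{rn},\,(w,0)\Big)'=I+zuw,\qquad
t(ak_{il},e_j^t)'=E_{ij}(ay_l)E_{lj}(-ay_i).
\]
Both matrices $t(\cdot,\cdot)$ are generators of $S$ that fix $e_n$, so Lemma \ref{normal} applies to $N$. If $A$ is $n$-special, then $A'\in N$, and injectivity gives $A\in S$.
\end{proof}

\section{Exponential automorphisms}

\begin{proposition}\label{exp}
The matrix $t(v,Y)$ lies in $S$ for every $v\in Z$.
\end{proposition}

\begin{proof}
By (\ref{add}), it is enough to treat $t(ak_{is},Y)$ with $a\in U$ and $i\neq s$. Choose $j\neq i,s$ and put
\[
z=y_s,\qquad v_0=ak_{ij},\qquad v=v_0+ak_{is},\qquad w=e_s^t-e_j^t .
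\]
Then $wv=0$ and $e_s^tv_0=0$. So we can form
\[
X=t(v,\,Y-zw),\qquad X_0=t(v_0,\,Y-ze_s^t).
\]
Both matrices fix $e_s$. Outside position $s$, the entries of $v-v_0=a(ze_i-y_ie_s)$ are divisible by $z$. Hence $X'\equiv X_0'\pmod z$, and $XX_0^{-1}$ is $s$-special. By (\ref{add}) and Proposition \ref{special},
\[
t(ak_{is},Y)=t(v,Y)\,t(v_0,Y)^{-1}=t(zv,w)\cdot XX_0^{-1}\cdot t(zv_0,e_s^t)^{-1}\in S. \qedhere
\]
\end{proof}

\begin{corollary}
All exponential automorphisms of $M_n$ are almost tame, and so is the automorphism $(\ref{exc})$.
\end{corollary}

\begin{proof}
The automorphism (\ref{exc}) equals $t(k_{12},Y)\prod_{l\geq 3}t(-y_lk_{12},e_l^t)$.
\end{proof}

\section{Elimination of a variable}

We first remove the linear part of a matrix.

\begin{lemma}\label{linear}
For each $A\in G$, the coset $SA$ contains a matrix congruent to $I$ modulo $\m^2$.
\end{lemma}

\begin{proof}
Let $A_1$ be the homogeneous part of $A$ of degree $1$. The map $A\mapsto A_1$ is a homomorphism from $G$ to the additive group of matrices. Let $\Lambda$ be the image of $S$. We must show that $A_1\in\Lambda$.

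For distinct $i,j,l$ and $\lambda\in K$, the group $\Lambda$ contains
\[
\lambda k_{ij}e_l^t\qquad\text{and}\qquad \lambda(k_{ij}+k_{il})(e_j^t-e_l^t).
\]
Consequently it contains $\lambda(k_{ij}e_j^t-k_{il}e_l^t)$. Since $YA_1=0$, the columns of $A_1$ are $K$-linear combinations of the $k_{ij}$. Fix for each $i$ an index $j(i)\neq i$. Then
\[
A_1\equiv\sum_i\lambda_i\,k_{i\,j(i)}\,e_{j(i)}^t \pmod{\Lambda}
\]
for some $\lambda_i\in K$. Matrices in $G$ have determinant $1$, so $A_1$ and all elements of $\Lambda$ have trace $0$. The sum on the right has trace $-\sum_i\lambda_iy_i$. Hence all $\lambda_i$ vanish.
\end{proof}

For $1\leq s\leq n+1$, let $G_s$ be the group of all $A\in G$ that are congruent to $I$ both modulo $\m^2$ and modulo the ideal generated by $y_s,\ldots,y_n$. For $s=n+1$ this ideal is zero, so $G_{n+1}=\{I\}$.

\begin{proposition}\label{elim}
For $1\leq s\leq n$ we have $G_s\subseteq S\,G_{s+1}$.
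\end{proposition}

\begin{proof}
Let $A\in G_s$. Put $z=y_s$, and let a bar denote the substitution $y_{s+1}=\ldots=y_n=0$. Then $\bar A\equiv I\pmod z$. We construct $B,P\in S$, both congruent to $I$ modulo $\m^2$, with $\bar B\bar P=\bar A$. This gives $(BP)^{-1}A\in G_{s+1}$, as required.

The matrix $B$ takes care of column $s$. Write $\bar Ae_s=e_s+zc$. Then $\bar c=c$ and $\bar Yc=0$, and the entries $c_p$ of $c$ lie in $\m$. Choose $u_p\in U^n$ with $c_p=Yu_p$. Since $Yc=\sum_{p>s}y_pc_p$, the column
\[
v=c-\sum_{p>s}y_pu_p
\]
lies in $Z$, and $\bar v=c$. Split $v=v_0+v_1$, where $v_0$ is a combination of the $k_{ij}$ with $i,j\neq s$ and $v_1$ is a combination of the $k_{is}$. Put
\[
B=t(v_1,Y)\,t(zv_0,e_s^t).
\]
Then $B\in S$ by Proposition \ref{exp}, and $B\equiv I\pmod{\m^2}$. The entries of $v_1$ outside position $s$ are divisible by $z$, so
\[
Be_s=e_s+zv,\qquad e_i^tB\equiv e_i^t \pmod z\quad (i\neq s).
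\]

It follows that $X=\bar B^{-1}\bar A$ fixes $e_s$ and that $X'\equiv I\pmod z$. Write $X'=I+z(d_{ij})_{i,j\neq s}$. Here $\bar d_{ij}=d_{ij}$, and $d_{ij}\in\m$ because $X\equiv I\pmod{\m^2}$. Put
\[
P=I+\sum_{i,j\neq s}d_{ij}\,k_{is}\,e_j^t .
\]
Then $YP=Y$, $Pe_s=e_s$ and $P'=X'$. In particular $\det P=\det X=1$. So $P$ is $s$-special, and $P\in S$ by Proposition \ref{special}. Moreover $P\equiv I\pmod{\m^2}$.

The matrices $\bar P$ and $X$ agree outside row $s$, and $\bar Y\bar P=\bar Y=\bar YX$. The $s$th entry of $\bar Y$ is $z\neq 0$, so they also agree in row $s$. Thus $\bar B\bar P=\bar A$.
\end{proof}

\section{Main results}

Both theorems below were first proved in \cite{AutoII}.

\begin{theorem}\label{main}
For any field $K$ and any $n\geq 4$, all automorphisms of $M_n$ are almost tame.
\end{theorem}

\begin{proof}
Lemma \ref{linear} and Proposition \ref{elim} give
\[
G=S\,G_1\subseteq S\,G_2\subseteq\ldots\subseteq S\,G_{n+1}=S .
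\]
By Section 3, this proves the theorem.
\end{proof}

\begin{theorem}\label{gen}
Suppose that $n\geq 5$, or that $n=4$ and $\mathrm{char}\,K\neq 3$. Then $\epsilon$, $\tau$ and the linear automorphisms generate $\mathrm{Aut}(M_n)$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the group they generate. Let $W_i$ be the set of all $v\in Z$ with $v_i=0$ such that $t(\lambda v,e_i^t)\in\Gamma$ for every $\lambda\in K$. By (\ref{add}), it is a vector space.

Since $G=S$, it suffices by (\ref{conj}) to show that $ak_{pq}\in W_i$ for all distinct $i,p,q$ and all monomials $a$. We use induction on $d=\deg a$. As $\Gamma$ contains the permutations of the generators, we may take $(i,p,q)=(1,2,3)$. For $a=1$ and $a=y_1$, conjugate $\epsilon$ and $\tau$ by $x_2\mapsto\lambda x_2$ with $\lambda\neq 0$. Three cases remain.

{\em Case 1: $a=by_l$ with $l\neq 1$, and there is an index $j\notin\{1,2,3,l\}$.} If $X^2=T^2=TX=0$, then $[I+X,I+T]=I+XT$. Therefore
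\[
t(\lambda ak_{23},e_1^t)=[\,t(\lambda bk_{23},e_j^t),\ t(k_{jl},e_1^t)\,],
\]
and this lies in $\Gamma$ by induction. An index $j$ exists unless $n=l=4$.

{\em Case 2: $n=4$ and $a=by_4$.} By Case 1 and symmetry, $fy_pk_{pq}\in W_1$ for all distinct $p,q\in\{2,3,4\}$ and all forms $f$ of degree $d-1$. By (\ref{conj}), the linear automorphism $x_2\mapsto x_2+x_4$ preserves $W_1$. Applying it to $fy_2k_{23}$ for a suitable $f$ gives $b(y_2+y_4)(k_{23}+k_{43})\in W_1$. Hence
\[
b(y_4k_{23}+y_2k_{43})\in W_1,\quad\text{and likewise}\quad b(y_4k_{32}+y_3k_{42})\in W_1 .
\]
Since $y_2k_{43}-y_3k_{42}=y_4k_{23}$, the difference of these two elements is $3ak_{23}$. As $3\neq 0$ in $K$, we get $ak_{23}\in W_1$.

{\em Case 3: $a=y_1^d$ with $d\geq 2$.} For $i\in\{1,4\}$, the first two cases and symmetry give $bk_{23}\in W_i$ for every monomial $b\neq y_i^d$ of degree $d$. In particular $t(\lambda y_1y_4^{d-1}k_{23},e_1^t)\in\Gamma$. Its conjugate by $x_4\mapsto x_4+x_1$ is
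\[
t(\lambda fk_{23},\,e_1^t-e_4^t)=t(\lambda fk_{23},e_1^t)\,t(-\lambda fk_{23},e_4^t),
\qquad f=y_1(y_1+y_4)^{d-1}.
\]
The monomial $y_4^d$ does not occur in $f$, so the last factor lies in $\Gamma$. Thus $fk_{23}\in W_1$. The monomial $y_1^d$ occurs in $f$ with coefficient $1$, and so $y_1^dk_{23}\in W_1$.
\end{proof}

\end{document}
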